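\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\kpol}{k_{\mathrm{pol}}}
\newcommand{\kalt}{k_{\mathrm{alt}}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\Hh}{\widehat H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\X}{\mathsf X}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\nul}{Null}
\DeclareMathOperator{\sech}{sech}
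\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Index and nullity]{Index and nullity of minimal doublings of the two-sphere along parallel circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimal doublings of the equatorial two-sphere in $\Sph^3$ with $m$ catenoidal bridges on each of $k$ parallel circles and $\kpol\le2$ bridges at the poles. For every $k$ and all large $m$ their nullity is $6$. When the bridges are aligned along meridians the index is $2\gamma+2k+\kpol+1+2e$, where $\gamma$ is the genus and $e$ is governed by an explicit Schr\"odinger operator on the line. Kapouleas and Zou treated the case $k=1$, $\kpol=2$, and expected $e=0$ in general. We show that $e=0$ exactly when $k\le2$, and that $e$ grows quadratically in $k$. Staggered circles are treated as well.
\end{abstract}

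\maketitle

\section{Introduction}

\subsection*{General framework}
The Morse index is known for few closed embedded minimal surfaces in $\Sph^3$ of genus $\gamma\ge2$. Kapouleas and Wiygul \cite{KW} showed that the Lawson surface $\xi_{\gamma,1}$ has index $2\gamma+3$ and nullity $6$. Karpukhin and Schulz \cite{KS} recently obtained the same values from half of the symmetry group. They, and independently Tran \cite{T}, also computed the index of the prismatic free boundary surfaces of genus zero in the ball.

Gluing methods provide many other minimal surfaces in $\Sph^3$. We consider those made of two copies of a great sphere $\Sigma$, joined by $m$ small catenoidal bridges on each of $k$ parallel circles and by $\kpol\in\{0,1,2\}$ bridges at the poles. Their genus is $\gamma=km+\kpol-1$. Kapouleas \cite{K} constructed them for $(k,\kpol)=(2,0),(1,2)$. Kapouleas and McGrath \cite{KM1} did so for all $k\ge2$ and $\kpol=0,2$. In these examples all circles have their bridges on the same $m$ meridians. In \cite{KM2} a circle may also be turned by $\pi/m$. We write $\kalt$ for the number of pairs of consecutive circles which are staggered in this way.

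Kapouleas and Zou \cite{KZ} proved that for $(k,\kpol)=(1,2)$ and large $m$ the index is $2\gamma+5$ and the nullity is $6$. For the doublings with $\kalt=0$, any $k$ and large $m$, they stated the expectation that
\begin{equation}\label{Eexp}
\ind=2\gamma+2k+\kpol+1 .
\end{equation}

\subsection*{Brief discussion of results}
We show that \eqref{Eexp} is true for $k\le2$ and false for every $k\ge3$, and we find the missing term.

Let $V(s)=2\sech^2s$. For $k\ge2$ there are unique numbers $F>0$ and $\bar s_1<\dots<\bar s_k$ for which some bounded positive continuous function $\bar\phi$ on $\R$ satisfies
\begin{equation}\label{Ebal}
\bar\phi''+V\bar\phi=0\ \text{ away from the }\bar s_i,\qquad \bar\phi'(\bar s_i\pm)=\pm F\bar\phi(\bar s_i).
\end{equation}
This is the balanced rotationally invariant solution of \cite{KM1}. For $k=1$ we set $F=\infty$ and $\bar s_1=0$. Define
\begin{equation}\label{EHk}
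\Hk:=-\frac{d^2}{ds^2}-V-\frac2F\sum_{i=1}^kV(\bar s_i)\,\delta_{\bar s_i}.
\end{equation}
This operator has exactly $k-1$ eigenvalues $-\mu_1^2<\dots<-\mu_{k-1}^2$ below $-1$ (Lemma \ref{Lsturm}). Put
\[
e_k^-:=\#\{(j,\mu):\mu\in\Z,\ 2\le\mu<\mu_j\},\qquad
e_k^+:=\#\{(j,\mu):\mu\in\Z,\ 2\le\mu\le\mu_j\}.
\]
The two numbers agree unless some $\mu_j$ is an integer.

\begin{theorem}[Main Theorem]\label{TA}
Let $M=M[m]$ be doublings of type $(k,\kpol)$ as in Definition \ref{Dtype}, for example those just described. For all large $m$,
\[
\nul(M)=6,\qquad \ind(M)=2\gamma+2k+\kpol+1+\kalt+2e,
\]
where $e$ depends only on $(k,\kpol)$ and $e_k^-\le e\le e_k^+$. In particular every Jacobi field of $M$ is induced by a rotation of $\Sph^3$.
\end{theorem}

\begin{theorem}[The excess]\label{TB}
We have $e_k^\pm=0$ for $k\le2$, $e_3^\pm=1$, and $e_k^-\ge1$ for all $k\ge3$. Moreover, if $s_{\mathrm{root}}$ is the positive root of $s\tanh s=1$, then
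\[
\lim_{k\to\infty}\frac{e_k^\pm}{k^2}=\frac1{3\pi}\int_0^{2s_{\mathrm{root}}}\arccos\Big(\cosh x-\frac{2\sinh x}x\Big)\,dx\approx0.56 .
\]
\end{theorem}

For example, the aligned doublings without polar bridges have index $4m+3$ when $k=2$, and $6m+7$ when $k=3$. In the second case \eqref{Eexp} predicts $6m+5$.

We do not decide whether some $\mu_j$ is an integer when $k\ge4$. The nullity is $6$ in either case, and the contribution of an integer $\mu_j$ to $e$ is fixed by the sign of a coefficient in a convergent expansion. We do not treat small $m$, nor the surfaces of \cite{KM2} with $2m$ bridges on some of the circles.

\subsection*{Outline of strategy and main ideas}
The first step uses only the reflection through $\Sigma$. It reduces the second variation to the Hessian of a finite-dimensional interaction energy, with an error smaller than every power of $1/m$ (Theorem \ref{Tred}). Energies of this kind were used by Chu and Stern \cite{CS} to construct doublings. That a reduced Hessian controls the index is familiar from other concentration problems \cite{BLR}. To reach the required precision we slide each bridge by an exact Killing field.

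As in \cite{KZ}, we then decompose by frequency $\mu$ under the rotations of order $m$. Slidings towards the poles are stable in high frequency, but in bounded frequency they are governed by $\Hk+\mu^2$. Its negative eigenvalues for $\mu\ge2$ are the directions missing from \eqref{Eexp}.

Two kinds of small eigenvalue remain. Relative rotations of the circles have exponentially small eigenvalues, and we find their signs by a weighted estimate of Agmon type. If $\Hk+\mu^2$ has a kernel, we show that the corresponding eigenvalue cannot vanish to all orders in $1/m$. Otherwise the digamma function would satisfy a differential equation excluded by a variant of H\"older's theorem.

\subsection*{Organization of the presentation}
Section \ref{S2} fixes the notation and the class of surfaces. Section \ref{S3} proves the reduction. Section \ref{S4} computes the reduced Hessian under dihedral symmetry. Section \ref{S5} studies $\Hk$ and proves Theorem \ref{TB}. Section \ref{S6} proves Theorem \ref{TA}.

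\section{General notation and conventions}\label{S2}

\begin{notation}[Orders of magnitude]
The parameter $m$ runs through an unbounded set of integers and is assumed large. A quantity is \emph{moderate} if it is $O(m^C)$ for some $C$. It is \emph{negligible} if it is $O(m^{-N})$ for every $N$. The letter $\eps$ stands for any negligible quantity. All bounds are uniform over the bridges.
\end{notation}

Let $\Sigma=\Sph^3\cap\{x^4=0\}$, with Fermi coordinates $(x,z)\mapsto(x\cos z,\sin z)$ around it. On $\Sigma$ write
\[
x=(c\cos\theta,\,c\sin\theta,\,t),\qquad c=\sech s,\quad t=\tanh s,
\]
so that the metric is $c^2(ds^2+d\theta^2)$. The disc of center $p$ and radius $a$ in $\Sigma$ is $D_p(a)$. Define
\[
G(x,q):=(x\cdot q)\Big(\log\frac{|x-q|}2+\frac76\Big)+\frac14|x-q|^2 .
\]
Direct calculation gives $(\Delta+2)G(\cdot,q)=2\pi\delta_q-\frac32x\cdot q$. The constant $\frac76$ makes $G(\cdot,q)$ orthogonal to the coordinate functions. At distance $r$ from $q$ we have $G=\log\frac r2+\frac76+O(r^2\log r)$.

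We expand $G=-\sum_ng_n(s,s')e^{\ii n(\theta-\theta')}$. Then $g_n=g_{-n}$ is the Green's function of $-\partial_s^2+n^2-V$, taken modulo the kernel if $|n|\le1$. For $n\ge2$ and $s\ge s'$,
\begin{equation}\label{Egn}
g_n(s,s')=\frac{e^{-n(s-s')}(n+t)(n-t')}{2n(n^2-1)} .
\end{equation}

\begin{definition}[Thin doublings]\label{Dthin}
Let $M=M[m]\subset\Sph^3$ be closed connected embedded minimal surfaces invariant under $z\mapsto-z$, and let $M_+=M\cap\{z\ge0\}$. We call them \emph{thin doublings} if there are sets $L\subset\Sigma$ with $3\le|L|<\infty$, numbers $\tau_p>0$ for $p\in L$, and $R=\cosh T$, such that the following hold.
\begin{enumerate}
\item[(i)] For distinct $p,q\in L$ the numbers $|p-q|^{-1}$, $\tau_p/\tau_q$, $|\log\tau_p|$ are moderate, and $1/R$, $R\tau_p$ are negligible.
\item[(ii)] Over $\Omega:=\Sigma\setminus\bigcup_pD_p(R\tau_p)$ the surface $M_+$ is a graph $z=u>0$ with $|u|+|\nabla u|+r|\nabla^2u|\le\eps$. Here $r$ is the distance to $L$.
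\item[(iii)] The rest of $M_+$ consists of half bridges $K_p$. In the coordinates $(\exp_p^{-1}x,z)$, $K_p$ is parametrized by
\[
\tau_p\big((e^{\ii\vartheta}\cosh\vs,\vs)+E_p\big),\qquad(\vs,\vartheta)\in[0,T]\times\Sph^1,\qquad\|E_p\|_{C^2}\le\eps .
\]
The \emph{waist} $\{\vs=0\}$ lies in $\Sigma$, and $E_p$ is vertical at $\vs=T$.
\end{enumerate}
We write $\tau=\max\tau_p$, $\ell=\log(1/\tau)$, and $d=\frac1{10}\min|p-q|$.
\end{definition}

Note that $\ell/\log m\to\infty$.

\begin{definition}[Doublings along parallel circles]\label{Dtype}
Thin doublings are of \emph{type $(k,\kpol)$} if they and the above data are invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/m$, and $L$ consists of $\kpol$ poles and the sets
\[
L_i=\{(s_i,\theta_i+2\pi l/m):l\in\Z\},\qquad\theta_i\in\{0,\pi/m\},\qquad1\le i\le k.
\]
We require $|s_i|\le C$ and $s_{i+1}-s_i\ge1/C$, with $C$ independent of $m$. We set $\kalt=\#\{i:\theta_i\ne\theta_{i+1}\}$. A subscript $i$ on $\tau,c,t,V$ denotes the value on $L_i$.
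\end{definition}

\begin{remark}[The known constructions]
We use only the following facts about the surfaces of \cite{K,KM1}, and about those of \cite{KM2} with $m$ bridges on every circle; compare \cite[Definition 4.8]{KZ}. The circles converge to distinct parallels. The bridge sizes satisfy $e^{-Cm}\le\tau_p\le e^{-\sqrt m/C}$ and $\tau_p/\tau_q\le C\sqrt m$. For a fixed $a>0$, each bridge is, out to radius $\tau^a$, a normal graph over the catenoid of waist $\tau_p$ by a function which is $O(\tau^{1+a})$ in the scale-invariant $C^2$ norm. For $r\ge100\tau$ we have $|u|+|\nabla u|+r|\nabla^2u|\le C\tau/r+\tau^a$. Hence Definition \ref{Dtype} holds with $R$ a small positive power of $1/\tau$.

According to \cite{KZ}, examples with $\kpol=1$ are constructed by the same method in further work of Kapouleas and McGrath. We do not rely on that work. Our results apply to any surfaces satisfying Definition \ref{Dtype}.
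\end{remark}

\section{Thin doublings and the interaction energy}\label{S3}

In this section $M$ is as in Definition \ref{Dthin}.

\subsection*{The matching conditions}
Put $\ell_p:=\log(4/\tau_p)-\frac76$. We will often use the Hardy and trace inequality
\begin{equation}\label{Ehardy}
\int_\Omega r^{-2}\zeta^2+\sum_p\int_{\partial D_p(R\tau_p)}\zeta^2\,d\vartheta\le m^C\|\zeta\|^2_{H^1(\Sigma)} .
\end{equation}
It holds because $|L|$ and $|\log\tau_p|$ are moderate.

\begin{lemma}[Matching and balancing]\label{Lmatch}
There is $\kappa\in\R^3$, with $|\kappa|/\tau$ moderate, such that
$\varphi:=\kappa\cdot x+\sum_q\tau_qG(\cdot,q)$ and $\varphi_p:=\varphi-\tau_pG(\cdot,p)$ satisfy $u=\varphi+\eps\tau$ in $C^2(\{r\ge d\})$ and
\[
\sum_p\tau_pp=\eps\tau,\qquad\varphi_p(p)=\tau_p\ell_p+\eps\tau,\qquad\nabla\varphi_p(p)=\eps\tau .
\]
\end{lemma}

\begin{proof}
The function $U=x^4\ge0$ on $M_+$ satisfies $\Delta_MU+2U=0$. Its flux density through the circles $\vs=0$ and $\vs=T$ of $K_p$ is $\tau_p(1+\eps)\,d\vartheta$. Integrating the equation gives $\int U\le m^C\tau$.

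Extend $U|_\Omega$ harmonically into the removed discs, obtaining $\tilde U\in H^1(\Sigma)$. Let $\zeta_p$ denote the mean of $\zeta$ on $\partial D_p(R\tau_p)$. By Green's formula and \eqref{Ehardy},
\[
\int_\Sigma(\nabla\tilde U\cdot\nabla\zeta-2\tilde U\zeta)=-2\pi\sum_p\tau_p\zeta_p+\eps\,(\tau+\|\tilde U\|_{H^1})\|\zeta\|_{H^1}.
\]
Take $\zeta=\tilde U$ and use $\|\tilde U\|_{L^2}^2\le\frac14\|\nabla\tilde U\|^2_{L^2}+C\|\tilde U\|_{L^1}^2$. This gives $\|\tilde U\|_{H^1}\le m^C\tau$. Taking $\zeta=x^j$ then gives $\sum\tau_pp=\eps\tau$.

Let $\kappa\cdot x$ be the projection of $\tilde U$ to $\ker(\Delta+2)$. Define $\tilde\varphi$ like $\varphi$, but with each $G(\cdot,q)$ averaged over poles on $\partial D_q(R\tau_q)$. The identity above shows that $\|\tilde U-\tilde\varphi\|_{H^1}\le\eps\tau$. Comparing means on $\partial D_p(R\tau_p)$ gives
\[
\tau_p\log2R=\tau_p\Big(\log\frac{R\tau_p}2+\frac76\Big)+\varphi_p(p)+\eps\tau,
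\]
which is the formula for $\varphi_p(p)$. On $\{r\ge d/2\}$, interior estimates show that each derivative of $u/\tau$ is moderate. Hence $(\Delta+2)(u-\varphi)=\eps\tau$ there in every $C^j$, and the $C^2$ estimate follows.

Finally let $\vec K$ be a rotation field of $\Sigma$, extended to $\Sph^3$. Its flux through the waist of $K_p$ is zero, since the conormal there is vertical. So its flux through the curve over $\partial D_p(d)$ is zero too. The area element of the graph is $1+\frac12|\nabla u|^2-u^2$ up to quartic terms. Therefore
\[
\int_{\partial D_p(d)}\Big(\big(\tfrac12|\nabla\varphi|^2-\varphi^2\big)\vec K-(\vec K\varphi)\nabla\varphi\Big)\cdot n=\eps\tau^2 .
\]
The vector field in the integrand has divergence $-(\vec K\varphi)(\Delta+2)\varphi$, whose integral over the disc is $\eps\tau^2$. Shrinking the circle to $p$ gives $-2\pi\tau_p\vec K\varphi_p(p)=\eps\tau^2$.
\end{proof}

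The lemma says that $(\tau_p,p,\kappa)$ is almost a critical point of the energy
\[
\frac12\sum_{p\ne q}\tau_p\tau_qG(p,q)-\frac12\sum_p\tau_p^2\big(\ell_p+\tfrac12\big)+\kappa\cdot\sum_p\tau_pp .
\]
Up to a negligible term, its Hessian in the direction $\dot\tau_p=b_p$, $\dot p=A_p/\tau_p$, $\dot\kappa$ is the following form.

\begin{definition}[The reduced Hessian]\label{DH}
Let $\Y$ be the space of $y=((b_p),(A_p),\dot\kappa)$ with $b_p\in\R$, $A_p\in T_p\Sigma$ and $\dot\kappa\in\R^3$. Put $\X_p:=b_p+A_p\cdot\nabla_p$ and $v:=\sum_p(b_pp+A_p)\in\R^3$. Define
\[
H(y):=\sum_{p\ne q}\X_p\X_qG(p,q)+2\dot\kappa\cdot v+\sum_p\Big(\frac{\nabla^2\varphi_p|_p(A_p,A_p)}{\tau_p}-(\ell_p-1)b_p^2\Big).
\]
\end{definition}

\subsection*{The reduction}
Let $Q(f)=\int_{M_+}|\nabla f|^2-(|\mathrm{II}|^2+2)f^2$. Functions on $M$ which are even in $z$ correspond to $H^1(M_+)$, and odd ones to $H^1_0(M_+)$. Define
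\begin{align*}
\|f\|^2&:=\int_\Omega(|\nabla f|^2+r^{-2}f^2)+\sum_p\int_{K_p}(f_\vs^2+f_\vartheta^2+f^2)\,d\vs\,d\vartheta,\\
Q_0(f)&:=\int_\Omega(|\nabla f|^2-2f^2)+\sum_p\int_{K_p}(f_\vs^2+f_\vartheta^2-V(\vs)f^2)\,d\vs\,d\vartheta,
\end{align*}
using the round metric on $\Omega$. By Definition \ref{Dthin}, the integrands of $Q$ and $Q_0$ differ pointwise by at most $\eps$ times the integrand of $\|\cdot\|^2$.

Let $Z\subset H^1(M_+)$ consist of the functions whose Fourier coefficients of orders $0,\pm1$ vanish on every waist, and which are orthogonal on $\Omega$ to $1,x^1,x^2,x^3$.

\begin{lemma}[Coercivity]\label{Lcoer}
For $f\in Z$ let $\tilde f$ be the harmonic extension of $f|_\Omega$ to $\Sigma$. Then
\[
Q_0(f)\ge(1-\eps)\int_\Sigma|\nabla\tilde f|^2-2\int_\Sigma\tilde f^2,\qquad\min\{Q_0(f),Q(f)\}\ge m^{-C}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $f_n(\vs)$ be the Fourier coefficients of $f$ on $K_p$. For $|n|\le1$ we have $f_n(0)=0$. Hence for every $T'\le T$,
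\begin{equation}\label{Etanh}
\int_0^{T'}(|f_n'|^2-V|f_n|^2)\ge\int_0^{T'}\tanh^2\vs\,\big|(f_n/\tanh\vs)'\big|^2\ge0 .
\end{equation}
For $|n|\ge2$ we have $V\le n^2/2$. So $f_0$ contributes nonnegatively to $Q_0$, and every $f_n$ does so on $[0,T/2]$.

On $[T/2,T]$ the potential is negligible. There a mode $n\ne0$ contributes at least $(1-\eps)2\pi|n||f_n(T)|^2$, which is $1-\eps$ times the energy of its harmonic extension to the disc. This proves the first inequality.

The discs have negligible area, so $\tilde f$ is orthogonal to $1,x^1,x^2,x^3$ up to $\eps\|\tilde f\|_{H^1}$. The next eigenvalue of $\Sigma$ is $6$. Hence $Q_0(f)\ge\frac12\|\tilde f\|^2_{H^1}$, and the bridge terms of $Q_0(f)$ sum to at most $5Q_0(f)$.

By \eqref{Etanh} and $V\le2$, these terms control $\int(|f_n'|^2+n^2|f_n|^2)$ for $n\ne0$ with a uniform constant. Together with $f_0(T)^2$ they control $\int(f_0'^2+f_0^2)$ with constant $CT^2$. Now \eqref{Ehardy} gives the bound for $Q_0$, and the bound for $Q$ follows.
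\end{proof}

We next construct a complement of $Z$. Given $y\in\Y$, put
\[
\psi:=\dot\kappa\cdot x+\sum_q\X_qG(\cdot,q),\qquad\psi_p:=\psi-\X_pG(\cdot,p).
\]
Thus $(\Delta+2)\psi=-\frac32x\cdot v$ away from $L$. Let $\vec K_p=(x\cdot p)A_p-(x\cdot A_p)p$ be the rotation field which moves $p$ with velocity $A_p$. Set
\[
J_p:=\vec K_p\cdot\nu/\tau_p,\qquad j_p:=-\vec K_p\varphi/\tau_p,
\]
where $\nu$ is the upward normal of $M_+$. Then $J_p$ is an exact even Jacobi field.

Let $\chi_p$ be a radial cutoff, equal to $1$ on $D_p(d)$ and supported in $D_p(2d)$. By Lemma \ref{Lmatch}, $J_p=j_p+\eps|y|$ in $C^1$ on the support of $\nabla\chi_p$. Define $w:=\psi-\sum\chi_pj_p$. Since $G$ is rotation invariant, on $D_p(d)$ we have
\[
w=b_pG(\cdot,p)+\rho_p,\qquad\rho_p:=\psi_p+\vec K_p\varphi_p/\tau_p,
\]
and $\|\rho_p\|_{C^2}\le m^C|y|$. Put $\delta_p:=\rho_p(p)-(\ell_p-1)b_p$.

Let $w_y$ equal $w$ on $\Omega$. On $K_p$ let it equal the catenoidal Jacobi field
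\[
b_p(\vs\tanh\vs-1)+\delta_p\tanh\vs .
\]
At $\vs=T$ the values of the two pieces, and their derivatives $r\partial_r$ and $\partial_\vs$, agree up to $\eps(|b_p|+\|\rho_p\|_{C^2})$. We add a correction of this size on $\{T-1\le\vs\le T\}$ to make $w_y$ continuous. Then $\|w_y\|\le m^C|y|$. Finally set
\[
f_y:=w_y+\sum_p\chi_pJ_p,
\]
and let $f_*$ equal $1$ on $\Omega$ and $\tanh\vs/\tanh T$ on the bridges.

\begin{lemma}[The test functions]\label{Ltest}
For $\zeta\in H^1(M_+)$ we have
\begin{equation}\label{Eres}
Q(f_y,\zeta)=\frac32\int_\Omega\zeta\,x\cdot v-\sum_p\delta_p\int_{K_p\cap\{\vs=0\}}\zeta\,d\vartheta+\eps|y|\,\|\zeta\| .
\end{equation}
Moreover $Q(f_y)=2\pi H(y)+\eps|y|^2$.
\end{lemma}

\begin{proof}
Since $J_p$ is an even Jacobi field, we have exactly
\begin{equation}\label{Ecut}
Q(\chi_pJ_p,\zeta)=\int_{M_+}\nabla\chi_p\cdot(J_p\nabla\zeta-\zeta\nabla J_p).
\end{equation}
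Here we may replace $J_p$ by $j_p$ and the metric by the round one, with negligible error. We may also replace $Q(w_y,\zeta)$ by $Q_0(w_y,\zeta)$.

Now integrate by parts. The boundary terms at $\vs=T$ cancel up to a negligible error, and $\partial_\vs w_y=\delta_p$ at $\vs=0$. The integrand on $\Omega$ is
\[
-\zeta\Big((\Delta+2)\psi-\sum_p\chi_p(\Delta+2)j_p\Big),
\]
and $(\Delta+2)j_p=\eps|y|$ by Lemma \ref{Lmatch}. This proves \eqref{Eres}.

On the waist of $K_p$ we have $w_y=-b_p$. So, up to $\eps|y|^2$,
\[
Q(f_y,w_y)=\frac32\int_\Sigma w\,x\cdot v+2\pi\sum_pb_p\delta_p .
\]
On the support of $\nabla\chi_p$ we have $f_y=\psi+\eps|y|$ in $C^1$. Thus \eqref{Ecut} and Green's formula give, with the same error,
\[
Q(\chi_pJ_p,f_y)=\frac32\int_\Sigma\chi_pj_p\,x\cdot v-\lim_{a\to0}\int_{\partial D_p(a)}(j_p\partial_rw-w\partial_rj_p).
\]
In normal coordinates $\xi$ at $p$,
\[
j_p=-A_p\cdot\xi/r^2-A_p\cdot\nabla\varphi_p(p)/\tau_p+O(r\log r).
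\]
Hence the last term, with its sign, equals $2\pi A_p\cdot\nabla\rho_p(p)+\eps|y|^2$.

We add these contributions and use $\frac32\int\psi\,x\cdot v=2\pi\dot\kappa\cdot v$. The result is
\[
Q(f_y)=2\pi\Big(\dot\kappa\cdot v+\sum_p\big(b_p\delta_p+A_p\cdot\nabla\rho_p(p)\big)\Big)+\eps|y|^2=2\pi H(y)+\eps|y|^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Reduction to finite dimensions]\label{Tred}
For thin doublings there is a quadratic form $\Hh$ on $\Y$ with $\Hh(y)=H(y)+\eps|y|^2$ and
\[
\ind(M)=2+\ind\Hh,\qquad\nul(M)=3+\nul\Hh .
\]
The form $\Hh$ is invariant under the symmetries of the data, and its kernel is equivariantly isomorphic to the space of even Jacobi fields.
\end{theorem}

\begin{proof}
The space $Z$ is defined by $3|L|+4$ linear conditions. On the waist of $K_p$ we have $f_y=-b_p+J_p$, and $\tau_pJ_p=-A_p\cdot e^{\ii\vartheta}+\eps|A_p|$. So if $af_*+f_y\in Z$, then first $A_p=0$, next $b_p=0$, and then $a=0$ and $\dot\kappa=0$. Thus
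\[
H^1(M_+)=Z\oplus\R f_*\oplus\{f_y:y\in\Y\}.
\]

Integration by parts gives $Q(f_*)=-8\pi+\eps$, and $Q(f_*,\zeta)=\eps\|\zeta\|$ for $\zeta\in Z$. By \eqref{Eres} we also have $Q(f_y,f_*)=\eps|y|$, and $Q(f_y,\zeta)=\eps|y|\|\zeta\|$ for $\zeta\in Z$. By Lemma \ref{Lcoer}, corrections of negligible norm make the three summands $Q$-orthogonal. On them $Q$ is respectively positive definite, negative definite, and equal to $2\pi\Hh$ with $\Hh=H+\eps$. So the even functions contribute $1+\ind\Hh$ to the index and $\nul\Hh$ to the nullity.

The space $Z\cap H_0^1(M_+)$ has codimension at most $4$ in $H^1_0(M_+)$, so the odd index and nullity sum to at most $4$. The function $f_*\in H^1_0(M_+)$ is a negative direction. Since $M$ has genus at least two, no nonzero Killing field is tangent to it. So the rotations in the $x^jx^4$-planes, $j=1,2,3$, give three independent odd Jacobi fields. Hence the odd index is $1$ and the odd nullity is $3$.
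\end{proof}

\section{Symmetries and the reduced Hessian}\label{S4}

From now on $M$ is of type $(k,\kpol)$.

\subsection*{Decomposition by frequency}
We complexify $\Y$, extend $H$ and $\Hh$ to Hermitian forms, and decompose $\Y\otimes\C=\bigoplus_{\mu\in\Z/m\Z}\Y_\mu$ under the rotation by $2\pi/m$. The summands are orthogonal and $\Y_{-\mu}=\overline{\Y_\mu}$, so we take $0\le\mu\le m/2$. At $p=(s_i,\theta)\in L_i$ a vector of $\Y_\mu$ has the form
\[
b_p=\tfrac1m\beta_ie^{\ii\mu\theta},\qquad A_p=\tfrac1m(\alpha_i\partial_s+\omega_i\partial_\theta)e^{\ii\mu\theta}.
\]
We set $\eta_i:=\beta_i-\ii\mu\omega_i$. Each of $\Y_0$ and $\Y_1$ has in addition one coordinate from each polar bridge and one from $\dot\kappa$. The reflection $\theta\mapsto-\theta$ splits $\Y_0=\Y_0^+\oplus\Y_0^-$, where the coordinates of $\Y_0^-$ are the $\omega_i$. Thus
\begin{equation}\label{Edim}
\dim\Y_0^+=2k+\kpol+1,\quad\dim\Y_1=3k+\kpol+1,\quad\dim\Y_\mu=3k\ \ (\mu\ge2).
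\end{equation}
Define
\begin{gather*}
S_\mu(\eta,\alpha):=-\sum_{i,j}(\bar\eta_i+\bar\alpha_i\partial_s)(\eta_j+\alpha_j\partial_{s'})g_\mu(s_i,s_j),\\
\Psi(x):=\sum_{l\ge1}\Big(\frac1l-\frac1{2(l-x)}-\frac1{2(l+x)}\Big).
\end{gather*}
For $i=j$ we average the two one-sided limits. Up to a constant, $\Psi$ is the even part of the digamma function at $1+x$.

\begin{lemma}[The Hessian in frequency $\mu$]\label{LH}
Suppose the polar coordinates and $\dot\kappa$ of $y\in\Y_\mu$ vanish. Then, up to $\eps|y|^2$,
\begin{multline*}
H(y)=S_\mu(\eta,\alpha)-\frac1m\sum_i\Big[\ell_i(|\beta_i|^2+V_i|\alpha_i|^2)+\frac{\mu^2}2(|\alpha_i|^2-|\omega_i|^2)+2\mu\Im(\bar\omega_i\beta_i)\Big]\\
+\frac1m\sum_i\Big[P_i+\sum_{n=-1}^1\Psi\Big(\frac{\mu+n}m\Big)|a_i^n|^2\Big].
\end{multline*}
Here $\ell_i$ is the value of $\ell_p$ on $L_i$. The $a_i^n$ are the components of $\beta_ip+\alpha_i\partial_s+\omega_i\partial_\theta\in\C^3$ in the eigenspaces of the rotations about the axis, with $a_i^0=t_i\beta_i+c_i^2\alpha_i$. The $P_i$ are Hermitian forms in $(\beta_i,\alpha_i,\omega_i)$ independent of $\mu$. Their coefficients are polynomial in $t_i,c_i,\log c_i$ and affine in $\log m$ and $\Psi(1/m)$.
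\end{lemma}

\begin{proof}
The sum over a pair of different circles picks out the Fourier modes $n\equiv\mu\pmod m$ of $G$. The mode $n=\mu$ gives the corresponding term of $S_\mu$. The others have $|n|\ge m/2$ and are negligible by \eqref{Egn}.

For a single circle, let $f$ be a distribution in $\theta$ which is smooth away from $0$, and put
\[
\Ss_\mu f:=\sum_{l=1}^{m-1}e^{-2\pi\ii\mu l/m}f(2\pi l/m)-m\hat f(\mu).
\]
We need the three distributions $f_1=-\frac12\csc^2\frac\theta2$, $f_2=\ii\cot\frac\theta2$ and $f_3=-2\log|2\sin\frac\theta2|$. Their Fourier coefficients are $|n|$, $\operatorname{sgn}n$ and $1/|n|$, with value $0$ at $n=0$. The classical cosecant and cotangent sums and Gauss's digamma formula give, for $0\le\mu<m$,
\[
\Ss_\mu f_1=-\mu^2-\tfrac{m^2-1}6,\qquad\Ss_\mu f_2=-2\mu,\qquad\Ss_{\pm\mu}f_3=-2\log m-2\Psi(\mu/m).
\]
For a trigonometric polynomial $\mathsf T$ of degree at most one and $\mu\le m/2$ we have $\Ss_\mu\mathsf T=-\mathsf T(0)$.

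Put $\mathsf w=2\cosh(s-s')-2\cos(\theta-\theta')$. Then $x\cdot x'=1-\frac12cc'\mathsf w$ and
\begin{equation}\label{EGw}
G=(x\cdot x')\Big(\frac12\log\frac{cc'\mathsf w}4+\frac76\Big)+\frac12(1-x\cdot x').
\end{equation}
Apply $(\bar\beta+\bar\alpha\partial_s+\bar\omega\partial_\theta)(\beta+\alpha\partial_{s'}+\omega\partial_{\theta'})$ to \eqref{EGw}, set $\theta'=0$, and average the limits $s\to s'\pm$. The result is
\[
f=\tfrac12(|\alpha|^2-|\omega|^2)f_1+\Im(\bar\omega\beta)f_2-\tfrac12\sum_n|a^n|^2e^{-\ii n\theta}f_3+\mathsf T .
\]
The pairs on this circle contribute $\hat f(\mu)+\frac1m\Ss_\mu f$ to $H$, and $\hat f(\mu)$ is the diagonal term of $S_\mu$.

It remains to compute $\nabla^2\varphi_p$ at $p\in L_i$. It is diagonal by the reflection symmetry. By Lemma \ref{Lmatch}, up to $\eps\tau$ we have
\[
\partial_\theta^2\varphi_p=\tau_i\Ss_0(\partial_\theta^2G),\qquad\partial_s^2\varphi_p+\partial_\theta^2\varphi_p=c_i^2\tau_i(\tfrac32-2\ell_i).
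\]
On the circle, $\partial_\theta^2G=\frac12f_1+\frac12c^2\cos\theta\,f_3+\mathsf T$. When all contributions are added, the terms with $m^2-1$ cancel and the stated formula remains.
\end{proof}

\subsection*{The positions and sizes of the bridges}
Put $h:=1/m$, $\Lambda:=h\log(h/\tau_1)$ and $\sigma_p:=\tau_p/\tau_1$. Put also $\lambda:=1/(2F)$, so that $\lambda=0$ when $k=1$.

\begin{lemma}[Asymptotics of the configuration]\label{Lconf}
We have $s_i\to\bar s_i$ and $\ell/m\to\lambda$.

If $k\ge2$, then $\Lambda$, the $s_i$ and the $\sigma_p$ agree up to $\eps$ with convergent power series in $(h,h\log h)$, which do not depend on the $\theta_i$ or on the sequence $M[m]$. These series solve a system of equations with invertible Jacobian. The equations are rational in the unknowns and in $e^{s_i}$, $\log c_i$, $\log\sigma_p$, $h$, $h\log h$, $\Psi(h)$.
\end{lemma}

\begin{proof}
Let $\phi(s)$ be the mean of $\varphi/(m\tau_1)$ over the parallel at $s$. Up to negligible errors it solves $\phi''+V\phi=0$ away from the $s_i$. Its derivative jumps by $\sigma_i$ at $s_i$.

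By \eqref{EGw}, on a single circle $\Ss_0G=\log(2m/c)-\frac76+c^2\Psi(h)$. At $p\in L_i$, up to $\eps\tau$,
\[
\varphi_p=m\tau_1\phi+\tau_i\Ss_0G,\qquad\partial_s\varphi_p=m\tau_1\frac{\phi'(s_i+)+\phi'(s_i-)}2+\frac{\tau_i}2\frac d{ds}\Ss_0G .
\]
So Lemma \ref{Lmatch} gives, up to $\eps$,
\begin{equation}\label{Esys}
\begin{aligned}
\phi(s_i)&=\sigma_i\big(\Lambda+h\log(2c_i/\sigma_i)-hc_i^2\Psi(h)\big),\\
\phi'(s_i\pm)&=\sigma_i\big(\pm\tfrac12-ht_i(\tfrac12-c_i^2\Psi(h))\big),\\
\phi(s)&=\sigma_+\big[\big(\Lambda-h\log h+h\log(4/\sigma_+)-h-hs\big)t+h\big]\qquad(s>s_k).
\end{aligned}
\end{equation}
The last line assumes a bridge at the north pole, of size $\sigma_+\tau_1$. If there is none, it is replaced by $\phi=\sigma_+\Lambda t$, which defines $\sigma_+$. There is a similar formula with $\sigma_-$ for $s<s_1$. Since $u>0$, we have $\phi\ge-\eps$ between the circles. By concavity $\phi$ is then at least $\min_i\phi(s_i)-\eps$ on $[s_1,s_k]$.

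The function $W=\phi'/\phi$ satisfies $W'=-W^2-V$ up to $\eps$, and $W(s_i\pm)=\pm(1+o(1))m/2\ell$. The formulas on the unbounded intervals show that $\ell/m$ is bounded and
\[
4\ell/m=\sinh2s_k+o(1)=-\sinh2s_1+o(1).
\]
If $k=1$, this forces $s_1\to0$ and $\ell/m\to0$. If $k\ge2$, it keeps $\ell/m$ away from zero, and every subsequential limit solves \eqref{Ebal}.

The solution of \eqref{Ebal} is unique, by the flux monotonicity used in \cite{KM1}. Indeed, increasing $F$ increases $\bar s_1$, since $\sinh2\bar s_1=-2/F$. By comparison for the Riccati equation it then increases every $\bar s_i$. This is incompatible with $\sinh2\bar s_k=2/F$.

Now let $k\ge2$. On each of the $k+1$ intervals, require the data in \eqref{Esys} to belong to a single combination of $t$ and $st-1$. This gives $2k+2$ equations of the stated form for $\Lambda,s_1,\dots,s_k,\sigma_2,\dots,\sigma_k,\sigma_\pm$. They are analytic in the unknowns and in $(h,h\log h)$.

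Consider a solution of the linearized system at $h=0$. The quantity $\phi^2\dot W$ is constant on each interval and zero on the two unbounded ones. Also
\[
\dot W(s_i\pm)=\pm\dot F+(F^2+V_i)\dot s_i .
\]
If $\dot F>0$, then inductively all $\dot s_i>0$, so $\dot W(s_k+)>0$, a contradiction. Hence $\dot F=0$ and all $\dot s_i=0$. Then all $\dot\sigma$ vanish because $\sigma_1=1$. The implicit function theorem completes the proof.
\end{proof}

\section{The limit operator}\label{S5}

In this section we drop the bars from $\bar s_i$ and $\bar\phi$. The quadratic form of $\Hk+\mu^2$ is
\[
q_\mu(\psi)=\int_\R\big(|\psi'|^2+(\mu^2-V)|\psi|^2\big)-4\lambda\sum_iV_i|\psi(s_i)|^2 .
\]
The eigenvalues of $\Hk$ are simple and obey Sturm's oscillation theorem.

\begin{lemma}[Frequency one]\label{Lsturm}
The $k$-th eigenvalue of $\Hk$ is $-1$.
\end{lemma}

\begin{proof}
For $k=1$ the ground state is $\sech s$. For $k\ge2$ let $\psi=\pm\phi'\cosh s$, with signs alternating from one interval to the next. Then $\psi''=(1-V)\psi$ on each interval, and $\psi$ is a multiple of $\sech s$ on the unbounded ones. By \eqref{Ebal}, $\psi$ is continuous and $\psi'$ jumps by $-2V_i\psi(s_i)/F$ at $s_i$. Since $\phi'/\phi$ decreases strictly from $F$ to $-F$ on each bounded interval, $\psi$ has exactly $k-1$ zeros.
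\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
The case $k=1$ is immediate. For $k\ge2$ put $t=t_k$. By uniqueness the configuration is symmetric under $s\mapsto-s$. Moreover $F=(1-t^2)/t$, so the delta coefficients at $\pm s_k$ equal $4t$.

\emph{The case $k=2$.} For $\mu=2$ the equation $\psi''=(\mu^2-V)\psi$ has the even solution $\cosh^2s$ and the decaying solution $e^{-2s}(2+\tanh s)$. So for functions on $[0,\infty)$ with $\psi(s_k)=1$, the minimum of $\int_0^\infty(\psi'^2+(4-V)\psi^2)-4t$ is
\begin{equation}\label{Etwo}
2t+\Big(2-\frac{1-t^2}{2+t}\Big)-4t=\frac{(1-t)(3+t)}{2+t}>0 .
\end{equation}
Thus $q_2$ is positive definite and $\mu_1<2$.

\emph{The case $k\ge3$.} We first show that $t>\frac12$. Otherwise $F\ge\frac32$. The inequality $W'\ge-W^2-2$ for $W=\phi'/\phi$ then gives $s_{i+1}-s_i\ge\sqrt2\arctan(F/\sqrt2)>1$. So $s_k>1$, a contradiction.

Take $\psi=\cosh^2s$ on $[s_1,s_k]$, continued by decaying solutions. Each interior point contributes at most $-4/F=-4t\cosh^2s_k$ to $q_2(\psi)$. By \eqref{Etwo},
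\[
q_2(\psi)\le2\cosh^2s_k\Big(\frac{3+t}{(1+t)(2+t)}-2t\Big)<0 .
\]
Thus $\mu_1>2$.

\emph{The case $k=3$.} The second eigenfunction is odd and vanishes at $s_2=0$. So \eqref{Etwo} gives $\mu_2<2$. It remains to show that $\mu_1<3$.

On $[0,s_3]$ we have $\phi=1+(F-s)\tanh s$, and \eqref{Ebal} becomes
\[
2t(1-t^2)\operatorname{artanh}t=2(1-t^2)^2+1-2t^2 .
\]
To four decimals the two sides are $0.6111$ and $0.6137$ at $t=0.687$, and $0.6117$ and $0.6080$ at $t=0.688$. By uniqueness, $0.687<t<0.688$.

For $\mu=3$, the even solution with the required jump at $0$ is $B(\tanh s)\cosh^3s$ on $[0,s_3]$, where
\[
B(x)=3+6x^2-x^4-\frac{6t}{1-t^2}\,x .
\]
On the stated range of $t$ we have
\[
B(t)>0.223,\qquad-0.466<(1-t^2)B'(t)=t(6-16t^2+4t^4)<0 .
\]
As $B$ is convex, it is positive on $[0,t]$. Continue the solution beyond $s_3$ by a multiple of $e^{-3s}(3+\tanh s)$. The drop of its logarithmic derivative at $s_3$ exceeds $4t$ by
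\[
\frac8{3+t}+\frac{(1-t^2)B'(t)}{B(t)}>2.16-2.09>0 .
\]
We have found a positive supersolution of $\mathcal H_3+9$ which is not a solution. Hence $\mu_1<3$ and $e_3^\pm=1$.

\emph{Large $k$.} Integrating the Riccati equation gives
\[
2F=\int_{s_i}^{s_{i+1}}(W^2+V),\qquad|W|\le F .
\]
Summing over $i$ and using $\sinh2s_k=2/F$, we find first $F\le2/(k-2)$ and then $kF\to2$. So the gaps $d_i=s_{i+1}-s_i$ are at least $F/2$. On compact sets they satisfy $d_i=(2+o(1))k^{-1}\cosh^2s_i$, and the delta coefficients are $(4+o(1))/d_i$.

After rescaling, the local model is therefore the Kronig--Penney operator $-\partial^2-4\sum_{l\in\Z}\delta_l$. At energy $-x^2$ its half-discriminant is $\cosh x-2x^{-1}\sinh x$. So its integrated density of states there is
\[
\mathsf n(x)=\pi^{-1}\arccos(\cosh x-2x^{-1}\sinh x)\qquad(0<x<2s_{\mathrm{root}}),
\]
and $\mathsf n(x)=0$ for larger $x$; see \cite[Chapter III.2]{AGHH}.

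Let $N(\mu)=\ind q_\mu$, and fix $x>0$. Cut $[-S,S]$ into short intervals whose number does not depend on $k$. Each cut changes $N(xk)$ by a bounded amount. On each interval, a piecewise linear change of variable places the form between two periodic ones with nearby parameters. The exterior contributes at most the number of points $s_i$ it contains, which is $k(1-\tanh S+o(1))$. Let $k\to\infty$, then refine the partition and let $S\to\infty$. We obtain
\[
\frac{N(xk)}k\to\int_\R\mathsf n(2x\cosh^2s)\,\frac{ds}{2\cosh^2s}.
\]
We have $N(\mu)\le k$ for $\mu\ge1$. The trace inequality on intervals of length $F/2$ gives $N(\mu)=0$ for $\mu>Ck$. Since $e_k^\pm=\int_1^\infty N(\mu)\,d\mu+O(k)$, dominated convergence yields
\[
\frac{e_k^\pm}{k^2}\to\int_0^\infty\mathsf n\cdot\int_\R\frac{ds}{4\cosh^4s}=\frac13\int_0^\infty\mathsf n .\qedhere
\]
\end{proof}

\section{Results for the doublings along parallel circles}\label{S6}

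\subsection*{The limit forms}
Fix $\mu\ge1$. With all quantities evaluated at the limit configuration, define
\[
H_\mu^\infty(\eta,\alpha,\dot\kappa):=S_\mu(\eta,\alpha)+2\Re(\bar{\dot\kappa}\cdot v)-\lambda\sum_iV_i|\alpha_i|^2 .
\]
Here $v$ is the contribution of the circles, which depends only on $(\eta,\alpha)$. The variable $\dot\kappa$ is absent for $\mu\ge2$. For $\mu=0$ we work on $\Y_0^+$, where $\eta=\beta$, and we include in $H_0^\infty$ the further term $-\lambda|\eta|^2$.

\begin{lemma}[Fixed frequencies]\label{Lfix}
On $\Y_\mu$, or on $\Y_0^+$ if $\mu=0$, the form $\Hh$ is equivalent to the direct sum of $H^\infty_\mu+o(1)$ and a negative definite form. The latter has dimension $\kpol$ for $\mu=0$, $k+\kpol$ for $\mu=1$, and $k$ for $\mu\ge2$.
\end{lemma}

\begin{proof}
For $\mu\ge1$ use $(\beta,\eta,\alpha)$ as coordinates on the circles. By Lemma \ref{LH}, the $\beta$ block is $-(1+o(1))\ell/m$, and its couplings to all other variables are $O(m^{-1}\log m)$.

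At a polar bridge $\nabla^2\varphi_p$ is a multiple of the metric by symmetry. The multiple is $\tau_p(\frac34-\ell_p)+\eps\tau$ by Lemma \ref{Lmatch}. So for $\mu\le1$ the polar block is $-(1+o(1))\ell$. Its couplings are $O(1)$, and up to $\eps$ they involve only $(\eta,\alpha,\dot\kappa)$.

Completing the squares in these two blocks changes the remaining block by $O(\log^2m/(m\ell))+O(1/\ell)=o(1)$. That block tends to $H_\mu^\infty$ by Lemmas \ref{LH} and \ref{Lconf}.
\end{proof}

\begin{lemma}[Index of the limit forms]\label{Llim}
For $\mu\ge1$ we have $\ind H_\mu^\infty=k+\ind q_\mu$ and $\nul H^\infty_\mu=\nul q_\mu$. For $\mu\ge2$ every nonzero null vector has $\alpha\ne0$. Also $\ind H_0^\infty\ge2k-1$.
\end{lemma}

\begin{proof}
Consider functions $\psi$ on $\R$ which may jump at the $\bar s_i$ and have $\int(|\psi'|^2+(\mu^2+V)|\psi|^2)<\infty$ on each interval. Let $[\psi]_i$ be the jump at $\bar s_i$ and $\psi_i$ the mean of the one-sided values. For $\eta\in\C^k$ put
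\[
E(\psi,\eta):=\int_{\R\setminus\{\bar s_i\}}\big(|\psi'|^2+(\mu^2-V)|\psi|^2\big)+2\Re\sum_i\bar\eta_i\psi_i-\lambda\sum_iV_i|[\psi]_i|^2,
\]
with the further term $-\lambda|\eta|^2$ if $\mu=0$.

Let $\mathcal N$ be the span of $\tanh s$ if $\mu=0$, the span of $\sech s$ if $\mu=1$, and zero otherwise. Consider the pairs $(\psi,0)$ with $\psi$ continuous and orthogonal to $V\mathcal N$. On them $E$ is the form of $-\Delta-2$ on $\Sigma$ in frequency $\mu$. So it is nondegenerate there, with index $1$ if $\mu=0$ and index $0$ otherwise.

The $E$-orthogonal complement of these pairs consists of the $(\psi,\eta)$ with
\[
\psi\in-\sum_j(\eta_j+\alpha_j\partial_{s'})g_\mu(\cdot,\bar s_j)+\mathcal N .
\]
These functions have $[\psi]_i=-\alpha_i$ and $[\psi']_i=\eta_i$. Identify the element of $\mathcal N$ with $\dot\kappa$. Integration by parts then gives $E=H_\mu^\infty$ on this complement. So the two forms have the same nullity, and the same index except that $\ind E=1+\ind H_0^\infty$ for $\mu=0$.

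For $\mu\ge1$, the variable $\eta$ is a Lagrange multiplier for the $k$ independent conditions $\psi_i=0$. It adds $k$ to the index of the constrained form and does not change the nullity. If all $\psi_i=0$, then changing the sign of $\psi$ on alternate intervals makes it continuous and turns $E$ into $q_\mu$. For $\mu\ge2$, a nonzero null function of $q_\mu$ cannot vanish at all the $\bar s_i$, because $\mu^2>V$. So $\alpha\ne0$.

Now let $\mu=0$ and $k\ge2$. Completing the square in $\eta$ gives $k$ negative directions and replaces the $\eta$ terms by $2F\sum|\psi_i|^2$. On $\psi=a\bar\phi$, with $a$ constant on each interval, the remaining form equals
\[
-\sum_i\big(\tfrac F2+\lambda V_i\big)\bar\phi(\bar s_i)^2\,|[a]_i|^2
\]
by \eqref{Ebal}. This gives $k$ more negative directions, so $\ind H_0^\infty\ge2k-1$. If $k=1$, the $\dot\kappa$ direction is isotropic but not in the kernel, so $\ind H_0^\infty\ge1$.
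\end{proof}

\subsection*{Index and nullity in frequencies $0$ and $1$}

\begin{prop}[The spaces $\Y_1$ and $\Y_0^+$]\label{Plow}
On $\Y_1$ the form $\Hh$ has index $3k+\kpol-1$ and nullity $1$. On $\Y_0^+$ it has index $2k+\kpol-1$ and nullity $0$.
\end{prop}

\begin{proof}
Lemmas \ref{Lsturm}, \ref{Lfix} and \ref{Llim} show that the indices are at least as stated.

On $\Y_1$ there is a positive direction, because $\dot\kappa$ is isotropic but not null for $H_1^\infty$. There is also a null direction, given by the rotations of $\Sigma$ about horizontal axes. By \eqref{Edim} this accounts for all of $\Y_1$.

On $\Y_0^+$ it suffices to find two positive directions. Let $y_0=\tau^{-1}((\tau_p),0,\kappa)$. Lemma \ref{Lmatch} gives $v(y_0)=\eps$ and
\[
H(y_0)=\sum_p\tau_p^2/\tau^2+\eps\ge1+\eps .
\]
Choose $y_1\in\Y_0^+$ of moderate size with $v(y_1)=(0,0,1)$, and subtract a multiple of $y_0$ to make it $H$-orthogonal to $y_0$. Then add $(0,0,N)$ to its $\dot\kappa$ coordinate. This increases $H(y_1)$ by $2N+N\eps$ and changes $H(y_0,y_1)$ by $N\eps$. For a sufficiently large moderate $N$, the form $\Hh$ is positive definite on the span of $y_0$ and $y_1$.
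\end{proof}

\begin{prop}[Relative rotations of the circles]\label{Ptwist}
On $\Y_0^-$ the form $\Hh$ has index $\kalt$ and nullity $1$.
\end{prop}

\begin{proof}
Let $y^j$ have $A_q=\partial_\theta$ for $q\in L_j$ and all other entries zero. Put $d_{ij}=|s_i-s_j|$. For $i\ne j$, \eqref{Egn} gives
\[
H(y^i,y^j)=-m^2\sum_{n\in m\Z}n^2g_n(s_i,s_j)e^{\ii n(\theta_i-\theta_j)}=-m^3e^{-md_{ij}}\big(\cos m(\theta_i-\theta_j)+o(1)\big).
\]
We claim that
\begin{equation}\label{Eagmon}
\Hh(y^i,y^j)=H(y^i,y^j)+\eps\,e^{-md_{ij}}\qquad(i\ne j).
\end{equation}

Let $\mathcal X\subset H^1(M_+)$ consist of the functions which are odd in $\theta$ and $2\pi/m$-periodic. Write $f^j=f_{y^j}$ and $w^j=w_{y^j}$. Let $\zeta^j\in Z\cap\mathcal X$ be such that $f^j-\zeta^j$ is $Q$-orthogonal to $Z$. Then
\[
2\pi\Hh(y^i,y^j)=Q(f^i,f^j)-Q(\zeta^i,\zeta^j).
\]
Choose a Lipschitz function $\varpi_j(s)$ with $|\varpi_j'|\le m-1$ and $\varpi_j=m|s-s_j|+O(1)$ on $[s_1,s_k]$. We take it locally constant outside $[s_1,s_k]$ and within $1/m$ of each $s_i$. In particular it is constant on each bridge.

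The function $\psi$ associated with $y^j$ contains only nonzero frequencies divisible by $m$. By \eqref{Egn}, away from $L_j$ it and its first two derivatives are $O(m^Ce^{-\varpi_j})$. Hence $\|e^{\varpi_j}w^j\|$ is moderate.

For $y^j$ we have $v=0$, and $\delta_p=0$ for all $p$ by the reflection symmetries. So only the errors in \eqref{Eres} remain. They come from three sources: the pointwise comparison of $Q$ with $Q_0$ applied to $w^j$; the mismatches at $\vs=T$, which are bounded by $\eps\|\rho_p\|_{C^2}$; and terms supported within $2d$ of $L_j$. Each carries the local factor $e^{-\varpi_j}$. Therefore
\begin{equation}\label{Ewres}
|Q(f^j,\zeta)|\le\eps\,\|e^{-\varpi_j}\zeta\|\qquad(\zeta\in H^1(M_+)).
\end{equation}
In particular $Q(f^j,w^i)=\eps e^{-md_{ij}}$. Near $L_i$ the function $f^j$ equals $\psi$ on $\Omega$. So \eqref{Ecut} gives, as in the proof of Lemma \ref{Ltest},
\[
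Q(f^i,f^j)=2\pi H(y^i,y^j)+\eps e^{-md_{ij}} .
\]

If $\zeta\in Z\cap\mathcal X$, then $\tilde\zeta$ has only frequencies $|n|\ge m$. Lemma \ref{Lcoer} then gives $Q_0(\zeta)\ge(m^2-3)\int\tilde\zeta^2\,ds\,d\theta$. Since $(m-1)^2\le(1-\frac1m)(m^2-3)$, we obtain
\[
Q(e^{-\varpi_j}\zeta,e^{\varpi_j}\zeta)=Q(\zeta)-\int|\nabla\varpi_j|^2\zeta^2\ge\tfrac1mQ_0(\zeta)-\eps\|\zeta\|^2\ge m^{-C}\|\zeta\|^2 .
\]
Apply this to $\zeta=e^{\varpi_j}\zeta^j$. The left side is then $Q(f^j,e^{\varpi_j}\zeta)$, so \eqref{Ewres} gives $\|e^{\varpi_j}\zeta^j\|\le\eps$. As $\varpi_i+\varpi_j\ge md_{ij}-O(1)$, we get $Q(\zeta^i,\zeta^j)=\eps e^{-md_{ij}}$. This proves \eqref{Eagmon}.

The rotation about the axis gives a Jacobi field in $\mathcal X$, and so a null vector $\sum\xi_jy^j$ of $\Hh$. Comparing first harmonics on the waists shows that $\xi_j=\tau_j(1+\eps)$. Consequently
\[
\Hh\Big(\sum_jx_j\xi_jy^j\Big)=\sum_{i<j}\mathsf c_{ij}|x_i-x_j|^2,\qquad\mathsf c_{ij}:=-\xi_i\xi_j\Hh(y^i,y^j).
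\]
By \eqref{Eagmon}, $\mathsf c_{i,i+1}$ is positive if $\theta_i=\theta_{i+1}$ and negative otherwise. For $j\ge i+2$ we have $|\mathsf c_{ij}|\le\eps\min_{i\le l<j}|\mathsf c_{l,l+1}|$. In the variables $|\mathsf c_{l,l+1}|^{1/2}(x_{l+1}-x_l)$ the form is therefore a negligible perturbation of a diagonal form with entries $\pm1$. Exactly $\kalt$ of these entries are negative.
\end{proof}

\subsection*{Index and nullity in frequencies $\mu\ge2$}

\begin{prop}[High frequencies]\label{Phigh}
There is $\mu_*$ independent of $m$ such that $\Hh$ has index $2k$ and nullity $0$ on $\Y_\mu$ whenever $\mu_*\le\mu\le m/2$.
\end{prop}

\begin{proof}
By \eqref{Egn} and the separation of the circles,
\[
S_\mu(\eta,0)=-\frac{1+O(\mu^{-2})}{2\mu}|\eta|^2,\qquad S_\mu(0,\alpha)=\Big(\frac\mu2+O(1)\Big)|\alpha|^2 .
\]
Since $\ell\le Cm$ and $\mu\le m/2$, Lemma \ref{LH} gives $H\ge(\mu/4-C)|\alpha|^2$ on the subspace $\{\beta=\omega=0\}$.

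On the subspace $\{\alpha=0\}$ we use $\frac12\mu^2|\omega_i|^2-2\mu\Im(\bar\omega_i\beta_i)\le\frac35|\eta_i|^2+C|\beta_i|^2$. This gives
\[
H\le-\Big(\frac{1-C\mu^{-2}}{2\mu}-\frac3{5m}-\frac{C\log m}{m\mu^2}\Big)|\eta|^2-\frac{\ell-C\log m}m|\beta|^2\le-\frac{|\eta|^2+|\beta|^2}{4m}.
\]
So $\Hh$ is positive definite on a subspace of dimension $k$ and negative definite on one of dimension $2k$.
\end{proof}

For the remaining frequencies we need a variant of H\"older's theorem on the gamma function. Much more general criteria are given by Hardouin and Singer \cite{HS}. We include the short classical argument.

\begin{lemma}[Algebraic independence]\label{Lhold}
The functions $\frac{d^j}{dx^j}\Psi(nx)$, for $n\ge1$ and $j\ge0$, are algebraically independent over $\C(x)$.
\end{lemma}

\begin{proof}
We have $\Psi(x+1)-\Psi(x)=\frac12(\frac1x+\frac1{x+1})$. So $r_n(x):=\Psi(nx+n)-\Psi(nx)$ is rational, with simple poles of positive residue at the points $-l/n$, $0\le l\le n$.

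Suppose there is a relation $P(x;X)$ in variables $X_{nj}$. Choose one whose leading monomial in a graded order is minimal, with leading coefficient $1$. Then $P(x+1;X_{nj}+r_n^{(j)})$ is a relation with the same leading term, so it equals $P$.

The partial derivatives of $P$ in $X$ have the same invariance. One of them has degree exactly one, say $\sum a_{nj}X_{nj}+b$. The rational functions $a_{nj}$ are then periodic, hence constant, and
\[
\sum a_{nj}r_n^{(j)}(x)=b(x)-b(x+1).
\]
Let $n$ be the largest index with some $a_{nj}\ne0$. Translate the principal parts at the points of $-1/n+\Z$ to a common point and add them. On the right the sum is zero. On the left no smaller $n$ contributes, and the sum is a positive multiple of $\sum_ja_{nj}\frac{d^j}{dx^j}\frac1x$, which is nonzero. This is a contradiction.
\end{proof}

\begin{prop}[Bounded frequencies]\label{Pmid}
Fix $\mu\ge2$. For large $m$, the form $\Hh$ is nondegenerate on $\Y_\mu$. Its index is $2k+\ind q_\mu+\iota_\mu$, where $0\le\iota_\mu\le\nul q_\mu$ and $\iota_\mu$ depends only on $\mu$, $k$ and $\kpol$.
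\end{prop}

\begin{proof}
If $q_\mu$ is nondegenerate, this follows from Lemmas \ref{Lfix} and \ref{Llim}. Suppose then that $\nul q_\mu=1$, so that $k\ge2$.

Insert the series of Lemma \ref{Lconf} into the formula of Lemma \ref{LH}. We obtain a Hermitian matrix $\mathbf H(h)$, analytic in $(h,h\log h)$, with $\Hh=\mathbf H(1/m)+\eps$ on $\Y_\mu$. At $h=0$ it equals $-\lambda|\beta|^2+H_\mu^\infty$. By Lemma \ref{Llim} its kernel there is spanned by one vector, which has $\beta=0$ and $\alpha\ne0$.

We claim that $\det\mathbf H(h)\not\equiv0$. We work in the field of meromorphic functions on a small interval $(0,h_0)$. Let $\mathcal K$ be the subfield generated over $\C(h)$ by all derivatives of the $\Psi(nh)$ with $n\ge1$, $n\ne\mu$. Let $\mathcal F$ be obtained from $\mathcal K$ by adjoining $\log h$, the unknowns of Lemma \ref{Lconf}, and the functions $e^{s_i}$, $\log c_i$, $\log\sigma_p$. Then $\mathcal F$ has finite transcendence degree over $\mathcal K$. Implicit differentiation of the system in Lemma \ref{Lconf} shows that $\mathcal F$ is closed under $d/dh$.

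By Lemma \ref{LH},
\[
\mathbf H=\mathbf H_0+\Psi(\mu h)\,h\sum_i|t_i\beta_i+c_i^2\alpha_i|^2,
\]
where $\mathbf H_0$ has entries in $\mathcal F$. So $\det\mathbf H=\Pi(\Psi(\mu h))$ for a polynomial $\Pi$ over $\mathcal F$. The adjugate of $\mathbf H(0)$ is a nonzero multiple of the projection to its kernel. Therefore
\[
h^{-1}\Pi'(\Psi(\mu h))\to\mathrm{const}\cdot\sum_ic_i^4|\alpha_i|^2\ne0\qquad(h\to0),
\]
and so $\Pi\ne0$. If $\det\mathbf H\equiv0$, then $\Psi(\mu h)$ is algebraic over $\mathcal F$, and hence so are all its derivatives. But by Lemma \ref{Lhold} these infinitely many functions are algebraically independent over $\mathcal K$. This proves the claim.

A nonzero convergent series in $(h,h\log h)$ is asymptotic to $C_0h^a(\log h)^b$ with $C_0\ne0$. All eigenvalues of $\mathbf H(h)$ but one stay away from zero. The remaining one therefore has a fixed sign for small $h$, and its absolute value is at least a power of $h$. The negligible error cannot change this sign. We set $\iota_\mu=1$ if the sign is negative and $\iota_\mu=0$ otherwise.
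\end{proof}

\subsection*{Conclusion on index and nullity}

\begin{proof}[Proof of Theorem \ref{TA}]
Choose $\mu_*$ as in Proposition \ref{Phigh}, so large that $q_\mu$ is positive definite for $\mu\ge\mu_*$. Put
\[
e:=\sum_{2\le\mu<\mu_*}(\ind q_\mu+\iota_\mu),
\]
so that $e_k^-\le e\le e_k^+$. Propositions \ref{Plow}, \ref{Ptwist}, \ref{Phigh} and \ref{Pmid} give the following values for $\Hh$.
\[
\begin{array}{l|c|c}
\text{subspace}&\text{index}&\text{nullity}\\\hline
\Y_0^+&2k+\kpol-1&0\\
\Y_0^-&\kalt&1\\
\Y_1\oplus\Y_{-1}&2(3k+\kpol-1)&2\\
\text{the other $m-3$ frequencies}&2k(m-3)+2e&0
\end{array}
\]
By Theorem \ref{Tred}, the nullity of $M$ is $3+3=6$. Since $\gamma=km+\kpol-1$, its index is
\[
2km+2k+3\kpol-1+\kalt+2e=2\gamma+2k+\kpol+1+\kalt+2e .\qedhere
\]
\end{proof}

\end{document}
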